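\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{them}{Theorem}
\newtheorem{prop}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[them]{Remark}

\newcommand{\ol}{\overline}
\newcommand{\MM}{\mathfrak M}
\newcommand{\DD}{\mathfrak D}
\newcommand{\pp}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}

\title{The Product Formula for Gromov-Witten Invariants\\
via Unobstructed Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Behrend's product formula for virtual
fundamental classes, in the Chow group and over any field, by reducing
it to the case of unobstructed maps to projective spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

Take two smooth projective varieties $V$ and $W$ over a field $k$.
Behrend's product formula \cite{B} recovers the Gromov-Witten
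invariants of $V\times W$ from those of the factors. The aim of this
note is a simpler proof of it.

In one case there is almost nothing to prove. Let $V=W=\pp^1$ and
$n\geq3$, and consider
\[
h:\ol M_{0,n}(\pp^1\times\pp^1,(d_1,d_2))\longrightarrow
\ol M_{0,n}(\pp^1,d_1)\times_{\ol M_{0,n}}\ol M_{0,n}(\pp^1,d_2).
\]
Smooth curves are dense on both sides, and over them $h$ is an
isomorphism, because a map to a product is a pair of maps. So $h$ is
proper and birational, and it carries fundamental class to fundamental
class. The same reasoning applies in any genus to the open substacks
of unobstructed maps. We shall see that the general case follows from
this one.

For arbitrary $V$ and $W$, for $2g-2+n>0$, and for homogeneous classes
$\gamma_i\in H^*(V)$ and $\epsilon_i\in H^*(W)$, the formula reads
\begin{equation}\label{cohom}
\sum_\beta I^{V\times W}_{g,n}(\beta)
\Bigl(\bigotimes_i(\gamma_i\otimes\epsilon_i)\Bigr)
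=(-1)^s\,I^V_{g,n}(\beta_V)\Bigl(\bigotimes_i\gamma_i\Bigr)\cup
I^W_{g,n}(\beta_W)\Bigl(\bigotimes_i\epsilon_i\Bigr)
\end{equation}
in $H^*(\ol M_{g,n})$. The sum is over the curve classes with
projections $\beta_V$ and $\beta_W$, and
$s=\sum_{i>j}\deg\gamma_i\deg\epsilon_j$.

Kontsevich and Manin \cite{KM} predicted (\ref{cohom}), and Behrend
deduced it from an identity of virtual classes (Theorem~\ref{main}
below). The difficulty is that the two projections of a stable map
must be stabilized in different ways. Behrend meets it by introducing
an Artin stack $\DD$ of prestable curves with two contractions. One
then has to show that $\DD$ is algebraic and \'etale over the stack
$\MM$ of prestable curves, that $\DD\to\MM\times\MM$ is a proper
regular local immersion with the right orientation, and that two
obstruction theories relative to $\DD$ agree. The later algebraic
proofs known to us \cite{AJT,LQ,H} all keep $\DD$. The shortest, by Lee
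and Qu, takes the geometry of $\DD$ from \cite{B} and concludes with
virtual pull-backs and Costello's push-forward theorem for Artin
stacks (see \cite{HW} for its corrected form). The symplectic proof of
Hirschi and Swaminathan \cite{HS} compares global Kuranishi charts and
yields a homological statement.

Our proof needs no new moduli problem and no push-forward between
Artin stacks. We map the universal stable curve to a projective space
by a sufficiently positive morphism $u$, and replace each stable map
$f$ by $(f,u)$, followed by a Segre embedding. The new map is
unobstructed. Since $u$ sees only the stabilized curve, the
replacement commutes with every contraction. Hence the morphism $h$
for $V$ and $W$ is a base change, along a closed immersion, of the
birational morphism for unobstructed maps. The virtual classes are
obtained from ordinary fundamental classes by a Gysin map along this
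immersion, and the formula follows. Besides standard facts on stable
maps and Gysin maps, we use only the projectivity of the moduli space
of stable curves. No result of \cite{B} is used.

The ingredients have precedents. The embedding $f\mapsto(f,u)$ is due
to Ciocan-Fontanine and Kim \cite[Section~2]{CK}, who used it to
describe virtual classes of complete intersections in their work on
wall-crossing. A comparison of unobstructed maps like
Proposition~\ref{naive} occurs in \cite{HS}, and the convex genus zero
case is already pointed out in \cite{B}. The use of Segre classes to
avoid comparing embeddings of cones goes back to Siebert \cite{Si}, and
our closing calculation has the shape of those in \cite{B} and
\cite{LQ}. What we add is the observation that this embedding is
compatible with products (Proposition~\ref{embed}), for arbitrary
targets, and so makes $\DD$ unnecessary.

Like \cite{B}, we work with graphs. The statement printed there needs
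two adjustments. First, classes with equal projections have to be
taken together, as in (\ref{cohom}) and in \cite{HS};
Remark~\ref{single} separates them again. Second, the formula is false
for certain graphs whose underlying modular graph is unstable
(Remark~\ref{false}). We therefore make explicit the two conditions on
the graph on which the argument of \cite{B} relies, and prove the
formula for all graphs satisfying them. For (\ref{cohom}) the reader
may take every graph to be a single vertex with $n$ tails.

\section{Virtual Fundamental Classes}

We use the language of \cite{BM}, and Chow groups have rational
coefficients. For a modular graph $\tau$, let $\MM(\tau)$ be the stack
of $\tau$-marked prestable curves $(C_v)$, indexed by the vertices $v$,
and let $\MM^\circ(\tau)$ be the open substack where all $C_v$ are
smooth. We write $C$ for the curve obtained by gluing the $C_v$ along
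the edges.

Let $\tau$ be a stable $H_2(V\times W)^+$-graph. Projecting its classes
to $V$, to $W$ or to a point and stabilizing gives graphs $\tau_V$,
$\tau_W$ and $\tau^s$. We also write $\tau_{V\times W}=\tau$. Put
$S=\ol M(\tau^s)$ and
\[
M_V=\ol M(V,\tau_V),\qquad M_W=\ol M(W,\tau_W),\qquad
M_{V\times W}=\coprod_{\tau'}\ol M(V\times W,\tau').
\]
Here $\tau'$ runs over the markings of the modular graph of $\tau$ that
have the same two projections as $\tau$ at each vertex. If every line
bundle on $V\times W$ is an exterior product, then $\tau'=\tau$ is the
only one. In positive characteristic we assume, as \cite{B} does by
bounding the classes, that these stacks are Deligne-Mumford.

Throughout, $X$ stands for one of $V$, $W$ and $V\times W$, and
$J(X)\in A_*(M_X)$ is the virtual class of \cite{gwi}. Stabilizing the
two projections of a map defines
\[
h:M_{V\times W}\longrightarrow P=M_V\times_SM_W.
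\]
Let $\Delta:S\to S\times S$ be the diagonal.

The vertices and flags of $\tau_V$ and of $\tau_W$ are among those of
$\tau$. Discarding the other curves and points defines
\[
\rho:\MM^\circ(\tau)\longrightarrow
\MM^\circ(\tau_V)\times_S\MM^\circ(\tau_W).
\]
Call $\tau$ {\em transverse} if no connected component of $\tau$
disappears in $\tau_V$ or $\tau_W$, and $\rho$ is birational, that is,
an isomorphism between dense open substacks. If the modular graph
underlying $\tau$ is stable, then nothing is discarded and $\rho$ is
the identity. So all such graphs are transverse.

\begin{them}\label{main}
For every transverse graph $\tau$,
\[
h_*J(V\times W)=\Delta^!\bigl(J(V)\times J(W)\bigr)
\quad\text{in }A_*(P).
\]
\end{them}

We quote three groups of standard facts.

\begin{itemize}
\item[(A)] Stacks of stable maps to a projective variety are proper
algebraic stacks, in any characteristic \cite{BM,AO}. Composing with a
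morphism of targets and stabilizing is functorial
\cite[Section~3]{BM}. If no connected component disappears, the
composite map factors through a contraction $q:C\to C'$ onto the
stabilized curve, and $Rq_*\cO_C=\cO_{C'}$.

\item[(B)] The stack $\MM(\tau)$ is smooth and irreducible, and the
stabilization $\MM(\tau)\to\ol M(\tau^s)$ is flat \cite{gwi}. The
coarse moduli space of $\ol M_{g,n}$ is projective \cite{Kn}.

\item[(C)] Let $i:Z\to Y$ be a closed immersion of Deligne-Mumford
stacks of finite type, and let $E$ be a vector bundle of rank $r$ on
$Z$ containing the normal cone $C_{Z/Y}$ as a closed subcone. For each
$Y'\to Y$, with $Z'=Z\times_YY'$, there is a Gysin map
$i^!:A_d(Y')\to A_{d-r}(Z')$. These maps commute with proper
push-forward and with the Gysin maps of regular local immersions, such
as $\Delta$. If $Y'$ has pure dimension $d$, then
\[
i^![Y']=0_E^![C_{Z'/Y'}]=\{c(E)\cap s(C_{Z'/Y'})\}_{d-r}.
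\]
The second equality holds for any embedding of this cone in $E|_{Z'}$,
so the choice of embedding does not matter. See
\cite[Examples~4.1.8 and~17.6.4]{F} and, for stacks, \cite{Vi} and
\cite[Theorems~4.1 and~4.3]{Ma}.
\end{itemize}

For now, assume that no connected component of $\tau$ has genus one and
no tails. That case is added at the end. An irreducible component of a
curve is called {\em unstable} if it is rational with fewer than three
special points.

\begin{lem}\label{twist}
For some $m$, every $\tau_X$-marked prestable curve $C$ carries a
morphism $u:C\to\pp^m$, compatible with isomorphisms and base change,
such that
\begin{enumerate}
\item $H^1(C,u^*\cO(1))=0$ on geometric fibres;
\item $u\circ q=u$ for the contractions $q$ of {\rm(A)};
\item $u$ is constant on unstable components, and on $C_v$ if $v$ is
not a vertex of $\tau^s$.
\end{enumerate}
\end{lem}

\begin{proof}
Treat the connected components of $\tau$ separately and take the
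largest $m$. In genus zero let $u$ be a fixed constant. Otherwise the
genus $g$ and the number $n$ of tails satisfy $2g-2+n>0$. Let $L$ be
the pull-back to the universal curve $\ol M_{g,n+1}\to\ol M_{g,n}$ of a
very ample line bundle on its coarse space. The fibres map finitely to
that space, so $L$ is relatively ample. After replacing $L$ by a power,
it has no $H^1$ on any fibre. Let $u$ be the composite
\[
C\longrightarrow C^{\rm stab}\longrightarrow\ol M_{g,n+1}
\stackrel{|L|}{\longrightarrow}\pp^m.
\]
Property 1 follows from (A), applied to $C\to C^{\rm stab}$. The other
two hold because $u$ is defined on $C^{\rm stab}$.
\end{proof}

Choose projective embeddings of $V$ and $W$. The Segre embedding gives
closed immersions $V\times\pp^m\subset\pp_V$ and
$W\times\pp^m\subset\pp_W$ into projective spaces. Using the diagonal
of $\pp^m$, we also get
\[
(V\times W)\times\pp^m\subset\pp_{V\times W}:=\pp_V\times\pp_W.
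\]
Thus each map $f:C\to X$ gives a map $(f,u):C\to\pp_X$. By Property~3,
{\em $f$ is stable if and only if $(f,u)$ is stable}.

Let $\hat\tau_X$ be the graph $\tau_X$ marked with the degrees of
$(f,u)$. The map $u$ contributes only at the vertices of $\tau^s$, and
these survive every stabilization. So the projections of
$\hat\tau_{V\times W}$ stabilize to $\hat\tau_V$ and $\hat\tau_W$, and
we have a morphism of proper stacks
\begin{equation}\label{big}
\ol M(\pp_{V\times W},\hat\tau_{V\times W})\longrightarrow
\ol M(\pp_V,\hat\tau_V)\times_S\ol M(\pp_W,\hat\tau_W).
\end{equation}
We write it as $(C,F)\mapsto((C',F'),(C'',F''))$, with contractions
$q':C\to C'$ and $q'':C\to C''$. Thus $F=(F'q',F''q'')$.

For $X=V,W$, let $N_X\subset\ol M(\pp_X,\hat\tau_X)$ be the open
substack of maps $F$ which satisfy $H^1(C,F^*T_{\pp_X})=0$ and have no
infinitesimal automorphisms. (The latter is automatic in characteristic
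zero.) Restricting (\ref{big}) over $Q=N_V\times_SN_W$ defines
$N_{V\times W}$ and a proper morphism
\[
H:N_{V\times W}\longrightarrow Q.
\]
The maps in $N_{V\times W}$ satisfy the same two conditions. The
vanishing of $H^1$ follows from (A). If an infinitesimal automorphism
were non-zero on some component, that component would be unstable, so
$F$ would be non-constant on it. It would then survive in $C'$ or
$C''$, with no new special points, and give an infinitesimal
automorphism of $F'$ or $F''$. Hence all three $N_X$ are
Deligne-Mumford stacks, smooth over $\MM(\tau_X)$, and of pure
dimension by Riemann-Roch.

\begin{prop}\label{embed}
The rule $f\mapsto(f,u)$ defines closed immersions $M_X\to N_X$, and
all squares in the following diagram are cartesian.
\[
\begin{array}{ccccc}
M_{V\times W}&\stackrel{h}{\longrightarrow}&P&\longrightarrow&
M_V\times M_W\\
\downarrow&&\downarrow&&\phantom{\scriptstyle i}\downarrow{\scriptstyle i}\\
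N_{V\times W}&\stackrel{H}{\longrightarrow}&Q&\longrightarrow&
N_V\times N_W\\
&&\downarrow&&\downarrow\\
&&S&\stackrel{\Delta}{\longrightarrow}&S\times S
\end{array}
\]
\end{prop}

\begin{proof}
Since $u$ depends only on the marked curve, the morphism
$M_X\to\ol M(\pp_X,\hat\tau_X)$ is fully faithful. It is proper by (A),
hence a closed immersion. In particular it preserves automorphism
groups.

Let $X$ be $V$ or $W$, and $F=(f,u)$. By the Euler sequence,
$F^*T_{\pp_X}$ is a quotient of a sum of copies of
$f^*\cO(1)\otimes u^*\cO(1)$. As $f^*\cO(1)$ is globally generated,
$F^*T_{\pp_X}$ is also a quotient of a sum of copies of $u^*\cO(1)$. On
a curve $H^1$ is right exact, so $H^1(C,F^*T_{\pp_X})=0$. Thus
$M_X\subset N_X$.

Now take a family $(C,F)$ in the source of (\ref{big}). Suppose that
$F=(f,u)$, and let $f'$ and $f''$ be the stabilized projections of $f$.
By Property~2, the projections of $F$ stabilize to $F'=(f',u)$ and
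$F''=(f'',u)$. Conversely, if $F'=(f',u)$ and $F''=(f'',u)$, then
Property~2 gives $F=(f,u)$ with $f=(f'q',f''q'')$. This $f$ is stable
because $F$ is, and its classes project to those of $f'$ and $f''$. So
$M_{V\times W}$ is the preimage of $M_V\times M_W$. The two squares on
the right are cartesian by definition, and the claim follows.
\end{proof}

Next comes the argument from the beginning of the Introduction.

\begin{prop}\label{naive}
We have $H_*[N_{V\times W}]=[Q]=\Delta^![N_V\times N_W]$.
\end{prop}

\begin{proof}
By (B), $N_V$ and $N_W$ are flat over $S$. This gives the second
equality. It also shows that $Q$ is flat over $\MM(\tau_V)$ and over
$\MM(\tau_W)$. Hence the open substack $Q^\circ$ where all $C'_v$ and
$C''_v$ are smooth is dense in $Q$. Likewise the open substack
$N^\circ$ where all $C_v$ are smooth is dense in $N_{V\times W}$.

If all $C_v$ are smooth, then $(C',C'')=\rho(C)$, the contractions $q'$
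and $q''$ are prescribed by the graphs, and giving $F$ is the same as
giving $F'$ and $F''$. So $N^\circ\to Q^\circ$ is the base change of
$\rho$ along the smooth morphism
$Q^\circ\to\MM^\circ(\tau_V)\times_S\MM^\circ(\tau_W)$. The proper
morphism $H$ is therefore birational, which gives the first equality.
\end{proof}

It remains to express $J(X)$ in terms of $N_X$. On the universal curve
$\pi:\mathcal C\to M_X$, with $F=(f,u)$, the inclusion
$X\times\pp^m\subset\pp_X$ gives an exact sequence of vector bundles
\begin{equation}\label{normal}
0\longrightarrow f^*T_X\longrightarrow F^*T_{\pp_X}\longrightarrow
\cN_X\longrightarrow0.
\end{equation}
The middle term has no $H^1$ on the fibres, so neither has $\cN_X$.
Hence $E_X=\pi_*\cN_X$ is a vector bundle whose formation commutes with
base change.

\begin{prop}\label{cone}
The normal cone of $M_X$ in $N_X$ embeds in $E_X$, and
\[
J(X)=0_{E_X}^![C_{M_X/N_X}].
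\]
Moreover, $E_{V\times W}$ is the pull-back of $E_V\boxplus E_W$.
\end{prop}

\begin{proof}
Write $M$, $N$, $E$, $\MM$ for $M_X$, $N_X$, $E_X$, $\MM(\tau_X)$, and
let $T=\pi_*F^*T_{\pp_X}=T_{N/\MM}|_M$. By (\ref{normal}), the complex
$[T\to E]$ is a global resolution of $R\pi_*f^*T_X$. Recall the
definition of $J(X)$ from \cite{BF,gwi}. The obstruction theory embeds
the intrinsic normal cone of $M$ over $\MM$, which is $[C_{M/N}/T]$,
in $[E/T]$. One takes its preimage in $E$ and intersects with the zero
section. So we must identify this preimage with $C_{M/N}$.

The obstruction theory is adjoint to the derivative
$f^*\Omega_X\to\pi^*L_{M/\MM}$ of $f$ relative to the universal curve
over $\MM$, and similarly for $N$. As $u$ is defined on that curve, its
relative derivative is zero. The chain rule for $F=(f,u)$ thus gives a
commutative square
\[
\begin{array}{ccc}
T^\vee&\longrightarrow&(R\pi_*f^*T_X)^\vee\\
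{\scriptstyle\cong}\downarrow\phantom{\scriptstyle\cong}&&\downarrow\\
L_{N/\MM}|_M&\longrightarrow&L_{M/\MM}.
\end{array}
\]
It says that the embedding $[C_{M/N}/T]\to[E/T]$ commutes with the
projections to the classifying stack $BT$. Pulling back along
$M\to BT$ identifies the preimage with $C_{M/N}$, as required.

Finally, the sequence (\ref{normal}) for $V\times W$ is the direct sum
of the pull-backs of those for $V$ and $W$. So
$\cN_{V\times W}=q'^*\cN_V\oplus q''^*\cN_W$. Apply $\pi_*$ and use (A)
with the projection formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The normal cone of $i:M_V\times M_W\to N_V\times N_W$ is
$C_{M_V/N_V}\times C_{M_W/N_W}$. It lies in $E_V\boxplus E_W$, so (C)
provides a Gysin map $i^!$. By Propositions~\ref{embed} and~\ref{cone},
\[
i^![N_V\times N_W]=J(V)\times J(W),\qquad
i^![N_{V\times W}]=J(V\times W).
\]
For the second equality, both sides are computed from the same cone and
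the same bundle, and by (C) the embedding does not matter. Therefore
\begin{align*}
h_*J(V\times W)&=h_*\,i^![N_{V\times W}]\\
&=i^!H_*[N_{V\times W}]&&\text{by (C)}\\
&=i^!\Delta^![N_V\times N_W]&&\text{by Proposition~\ref{naive}}\\
&=\Delta^!\,i^![N_V\times N_W]&&\text{by (C)}\\
&=\Delta^!\bigl(J(V)\times J(W)\bigr).
\end{align*}

We set aside the components of $\tau$ of genus one without tails. Such
a component has no vertex of genus one. Indeed, that vertex would
survive in $\tau_V$ and $\tau_W$ but not in $\tau^s$, and $\rho$ would
not be dominant, as two $j$-invariants would agree on its image. So the
component contains a circuit. Cut one edge of each such circuit. This
cuts a corresponding edge of $\tau_V$ and of $\tau_W$ and changes
neither $S$ nor $\rho$, so the theorem holds for the cut graph. By the
edge axiom \cite[Theorem~6, Axiom~III]{gwi}, regluing an edge applies
to $J(X)$ the Gysin map of the diagonal of $X$. The diagonal of
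$V\times W$ is the product of those of $V$ and $W$, and its Gysin map
commutes with $h_*$ and $\Delta^!$. The theorem for $\tau$ follows.
\end{proof}

The next two remarks compare Theorem~\ref{main} with the statement of
\cite[Theorem~1]{B}. They are not needed elsewhere.

\begin{rmk}\label{false}
The two conditions defining transversality are used in \cite{B}, the
first in the proof of Proposition~6 and the second at the end of the
proof of Proposition~3. Neither can be dropped. Take $V=W=\pp^1$ in
characteristic zero, and let all vertices have genus zero.

If $\tau$ is one vertex of class $(1,0)$ without flags, only the first
condition fails. Here $M_{V\times W}=\pp^1$ and $P$ is a point.

If $\tau$ is a chain of three vertices, the middle one of class $(1,1)$
and the outer ones of class zero with two tails each, only the second
condition fails. Here
$M_{V\times W}=\ol M_{0,2}(\pp^1\times\pp^1,(1,1))$ has dimension five,
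while $P=\ol M_{0,2}(\pp^1,1)^2$ has dimension four.

In both cases $S$ is a point and all maps are unobstructed. So
$h_*J(V\times W)=0$, whereas $\Delta^!(J(V)\times J(W))=[P]\neq0$.
\end{rmk}

\begin{rmk}\label{single}
Nothing is lost by summing over $\tau'$, because the classes of a map
$f$ are determined by the geometric point $h(f)$. To see this, work
over an algebraically closed field with $V$ and $W$ connected, and let
$L$ be a line bundle on $V\times W$. After twisting by an exterior
product, $L$ is numerically trivial on the fibres of both projections.
For any $(a,b):\pp^1\to V\times W$ the bundle $(a\times b)^*L$ then has
bidegree $(0,0)$, so $L$ has degree zero on rational curves. The other
components of $C_v$ survive in the stable curve, and on them $f$ is
given by $h(f)$.

The closed sets $h(\ol M(V\times W,\tau'))$ are thus disjoint. They
cover $P$, since $h$ is a base change of a proper birational morphism.
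So they are also open, and each single term $h_*J(V\times W,\tau')$ is
the restriction of $\Delta^!(J(V)\times J(W))$ to the corresponding
part of $P$.
\end{rmk}

\section{Gromov-Witten Transformations}

Let $n$ be the number of tails of $\tau^s$. Evaluation and
stabilization give a proper morphism $\phi_X:M_X\to X^n\times S$. The
class
\[
I^X(\tau_X)=\phi_{X*}J(X)\in A_*(X^n\times S)
\]
is a correspondence, that is, a morphism from the motive of $X^n$ to
that of $S$. For $X=V\times W$ it includes the sum over $\tau'$. The
values of the Gromov-Witten transformation $I^X$ of
\cite[Section~9]{BM} are finite sums of such correspondences. The
identity $I^{V\times W}=I^V\cup I^W$ of \cite[Theorem~9]{B}, read graph
by graph, is the following.

\begin{them}\label{transf}
For every transverse graph $\tau$, and in particular whenever the
underlying modular graph is stable,
\[
I^{V\times W}(\tau)=\Delta^*\circ\bigl(I^V(\tau_V)\otimes
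I^W(\tau_W)\bigr).
\]
\end{them}

\begin{proof}
Let $\psi:P\to V^n\times W^n\times S$ be the base change of
$\phi_V\times\phi_W$ along $\Delta$. Evaluation commutes with
stabilization, so $\phi_{V\times W}=\psi\circ h$. Push
Theorem~\ref{main} forward along $\psi$. As $\Delta^!$ commutes with
proper push-forward, we get
\[
I^{V\times W}(\tau)=\Delta^!\bigl(I^V(\tau_V)\times I^W(\tau_W)\bigr).
\]
The right side is the class of the composite correspondence in the
statement.
\end{proof}

For a single vertex of genus $g$ with $n$ tails, passing to cohomology
gives (\ref{cohom}). The sign comes from reordering
$(V\times W)^n$ as $V^n\times W^n$.

\end{document}
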